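\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Algorithm}{Algorithm}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\col}{\varphi}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sav}{sav}
\DeclareMathOperator{\key}{key}

\title{Peeling Twins: $(\Delta-k)$-Coloring in One Pass for Every $k$}
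\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flin and Halld\'orsson [arXiv, 2026] gave a one-pass semi-streaming algorithm for $(\Delta-1)$-coloring and asked whether $n\cdot\poly(k,\log n)$ space suffices for $(\Delta-k)$-coloring. We show that, for all $k\ge 1$ and all $\Delta$, one pass and $O(nk\log(2n/k)+n\log^7 n)$ bits suffice to find a $(\Delta-k)$-coloring or to report that none exists, even with edge deletions. We also prove that an algorithm succeeding with high probability needs $\Omega(nk\log(n/k))$ bits when $\Delta-k\ge 3$ and $n\ge 2\Delta$. The two bounds agree up to a constant factor once $k\ge\log^6 n$.
\end{abstract}
\maketitle

\section{Introduction}

A $q$-coloring of a graph $G=(V,E)$ gives every vertex a color in $\{1,\dots,q\}$ and leaves no edge monochromatic. In the streaming model, the edges of an $n$-vertex graph arrive in an adversarial order, and the coloring has to be produced from what was kept in memory. An algorithm is \emph{semi-streaming} if it keeps $n\cdot\poly(\log n)$ bits. With very few colors, nearly quadratic space is unavoidable~\cite{ASY25}. With $\Delta+1$ colors, where $\Delta$ is the maximum degree, nearly linear space is enough~\cite{ACK19}.

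This paper determines how the space grows between these extremes. Up to logarithmic factors, each color removed from the palette costs $n$ bits.

\paragraph{Coloring With $\Delta+1$, $\Delta$ or $\Delta-1$ Colors.}
The $(\Delta+1)$-coloring algorithm of Assadi, Chen and Khanna~\cite{ACK19} rests on \emph{palette sparsification}. Each vertex commits to a few random colors, and an edge is stored only if its endpoints have one of them in common. Assadi, Kumar and Mittal~\cite{AKM23} combined this with \emph{sparse recovery} to obtain the $\Delta$-colorings promised by Brooks' theorem~\cite{Bro41}. Flin and Halld\'orsson~\cite{FH26} went one color further. For large $\Delta$, they compute in semi-streaming the $(\Delta-1)$-coloring that Reed~\cite{Ree99} proved to exist in graphs without a $\Delta$-clique. Both of the later algorithms classify the dense parts of the graph and treat each class by a separate argument.

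\paragraph{Coloring With $\Delta-k$ Colors.}
Molloy and Reed~\cite{MR14} showed that, for large $\Delta$ and $k$ up to about $\sqrt\Delta$, the obstructions to $(\Delta-k)$-coloring are local, and that this fails for larger $k$. Their theory underlies the distributed algorithms of~\cite{BE19,FHJM26}. Assadi and Yazdanyar~\cite{AY25} asked whether it has a counterpart in sublinear models. In streaming, Flin and Halld\'orsson proved that $\Omega(n(k+1))$ bits are necessary for $0\le k<(\Delta-1)/2$, and they left the upper bound open for every $k\ge 2$:
\begin{quote}
\emph{Can a $(\Delta-k)$-colorable graph be $(\Delta-k)$-colored in one pass with $n\cdot\poly(k,\log n)$ space?}
\end{quote}

\subsection{Our Contributions}
We answer this question with a bound that is linear in $k$. It holds on both sides of the threshold $\sqrt\Delta$ and makes no assumption on the graph. It also holds in \emph{dynamic streams}, in which edges are inserted and deleted and the net result is a simple graph.

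\begin{theorem}\label{thm:main}
For all $1\le k\le n$, there is a randomized one-pass algorithm using
\[
O\big(nk\log(2n/k)+n\log^7 n\big)
\]
bits with the following guarantee. Given a dynamic stream for an $n$-vertex graph $G$ of maximum degree $\Delta$ and an integer $q\ge\Delta-k$, with high probability it outputs a $q$-coloring of $G$ or correctly reports that there is none. To decide whether $G$ is $q$-colorable, $O(nk\log(2n/k)+n\log^2 n)$ bits suffice.
\end{theorem}

In particular, $(\Delta-k)$-coloring is in semi-streaming for all $k\le\poly(\log n)$. For $k=1$, Reed's theorem turns Theorem~\ref{thm:main} into the main theorem of~\cite{FH26}, with the same order of space. Neither $\Delta$ nor $q$ is needed during the pass. In fact the same memory contents serve for list coloring, with lists that are not known until the pass is over.

\begin{theorem}\label{thm:list}
Theorem~\ref{thm:main} holds more generally for $L$-coloring, where $L$ is any assignment of lists $L(v)\subseteq\{1,\dots,n^{O(1)}\}$ with $|L(v)|\ge\deg(v)-k$ for all $v$. The lists are given as a read-only input after the stream, and must not depend on the random bits of the algorithm.
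\end{theorem}

Our bounds count the stored random bits and the workspace used after the pass. The running time cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$, since $3$-coloring is NP-hard already for $\Delta=4$~\cite{GJS76}. However, the algorithm can be made to run in polynomial time except for one call to an offline coloring routine, on an induced subgraph of $G$ that has been fully recovered (Remark~\ref{rem:time}).

\paragraph{A Matching Lower Bound.}
We also strengthen the lower bound of~\cite{FH26}. We gain a logarithmic factor for algorithms with small error, and we reach all the way down to three colors.

\begin{theorem}\label{thm:lower}
Let $k\ge 1$, $q=\Delta-k\ge 3$, $n\ge 2\Delta$ and $0<\delta\le 1/3$. Suppose a one-pass algorithm for insertion-only streams $q$-colors each $q$-colorable $n$-vertex graph of maximum degree at most $\Delta$ with probability at least $1-\delta$. Then it uses
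\[
\Omega\big(nk\log\min\{n/k,\ 1/\delta\}\big)
\]
bits. The same bound holds for deciding whether a graph of maximum degree at most $\Delta$ is $q$-colorable.
\end{theorem}

For $n\ge 2\Delta$, the space complexity of $(\Delta-k)$-coloring with high probability is therefore
\[
\Theta\big(nk\log(n/k)\big)\qquad\text{for all }\ \log^6 n\le k\le\Delta-3 .
\]
For the decision problem this holds from $k\ge\log n$ on. For smaller $k$, our bounds differ by a polylogarithmic factor.

\subsection{Organization of the Paper.}
Section~\ref{sec:tech} explains the ideas and their relation to earlier work, and Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:stream} describes what is stored during the pass and how it is decoded. Section~\ref{sec:color} constructs the coloring and proves Theorems~\ref{thm:main} and~\ref{thm:list}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

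\section{Technical Introduction}\label{sec:tech}

The algorithm never analyzes how a dense subgraph can be colored. It recovers the dense subgraphs exactly, hands them to an offline routine, and relies on the fact that \emph{any} answer extends to the whole graph. In this overview, $K=\Theta(k+\log n)$.

\paragraph{Coloring the Dense Part First.}
A central difficulty in~\cite{FH26} is that a careless coloring of the vertices around a large clique may not extend to the clique. We avoid it by coloring the clique first. Each colored vertex takes one neighbor and at most one color away from each vertex adjacent to it. What is left is thus a list-coloring instance with $|L(v)|\ge\deg(v)-k$, the same deficit as before.

The new instance may have dense spots of its own. For example, a clique of size $\Delta/2$ is harmless in $G$, but it can become an obstruction once its other neighbors are colored. We therefore measure density against the \emph{current} degree of a vertex, and keep removing dense spots until none is left.

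\paragraph{Peeling Twins.}
Call two vertices \emph{twins} if their closed neighborhoods in the current graph differ in at most $K$ places. Subtracting their sparse-recovery sketches reveals the difference. Suppose a vertex $v$ of current degree $d$ has at least $d/2$ twins. Every vertex $u$ also stores the values of the polynomial $\prod_{w\in N[u]}(z-w)$ at three points that no other vertex uses. Since we know the differences, we can convert the values stored by the twins of $v$ into $3d/2$ values of the polynomial of $v$. Interpolation then yields the neighborhoods of $v$ and of all its twins. We delete these vertices, update the sketches of their neighbors, and repeat. Vertices of degree below $K$ are recovered directly and deleted as well. The deleted vertices form the \emph{kernel}.

\paragraph{Generating Slack in the Remainder.}
When the peeling stops, every remaining vertex $v$ has degree at least $K$, and most of its neighbors are not its twins. We show that one of three things must then happen. Either $v$ has many neighbors of much smaller degree, which can be colored after $v$. Or the lists of its neighbors contain many colors that $v$ cannot use anyway. Or its neighborhood has many non-adjacent pairs with similar lists. In each case, one random color trial gives $v$ an advantage of $\Omega(K)$ colors, which exceeds the deficit $k$. So the remainder can be colored from \emph{any} lists of size $\deg(v)-k$.

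\paragraph{Sampling From Unknown Lists.}
To find that coloring we want palette sparsification, but during the pass we know neither the remainder, nor its degrees, nor its lists. So vertices sample random \emph{strings} instead of colors. After the pass we hash colors to strings, and a vertex draws its colors from those whose hash shares a prefix with one of its strings. Two neighbors can then conflict only if they hold strings with a common prefix, and such edges can be sketched in advance for every prefix length.

\paragraph{Comparison with Earlier Work.}
Sparse recovery of near-clique neighborhoods is due to~\cite{AKM23}, and~\cite{FH26} suggested using it with $\poly(k)$-sparse vectors to implement the transformations of~\cite{MR14}. We follow the first half of this suggestion, but use neither those transformations nor an almost-clique decomposition. Peeling vertices off a sketch goes back to~\cite{BMN11} for low-degree vertices and to~\cite{KMRS15} for exact twins. Representing a set by values of its characteristic polynomial comes from set reconciliation~\cite{MTZ03}.

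The three sources of slack, and the rule that resolves conflicts in favor of larger degree, are those of Kelly and Postle~\cite{KP20,KP19}; see also~\cite{HKNT22}. In~\cite{KP19} they also precolor an iteratively grown set of problematic vertices and extend the coloring at random. Coloring greedily in a random order, with more samples for later vertices, is the asymmetric palette sparsification of~\cite{AY25}. Our contribution is a peeling rule that a small sketch can execute and whose failure to apply guarantees slack, together with the sampling scheme for unknown lists.

\paragraph{What Remains Open.}
We do not determine the exact power of $\log n$ for small $k$. For algorithms with constant error probability, a factor $\log(n/k)$ separates our bounds even for large $k$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[t]=\{1,\dots,t\}$, $A-B$ for set difference and $A\sd B$ for symmetric difference. The vertex set is $V=[n]$, and $\one_X$ is the indicator vector of $X\subseteq V$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. For $v\in U\subseteq V$, we put $N_U[v]=N[v]\cap U$ and $d_U(v)=|N_U[v]|-1$. An $L$-coloring is a proper coloring in which each $v$ has a color from $L(v)$. The set of vertices colored by a partial coloring $\col$ is $\dom\col$, and $\col(X)$ is the set of colors it uses on $X$. Logarithms are binary, except for $\ln$.

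\emph{With high probability} means with probability at least $1-n^{-c_0}$, for an arbitrary constant $c_0\ge 1$ fixed in advance. We assume that $n$ exceeds a suitable constant, since otherwise the graph can be stored.

\subsection{Sparse Recovery}
A vector in $\{-1,0,1\}^n$ is \emph{$t$-sparse} if it has at most $t$ non-zero entries.

\begin{proposition}\label{prop:recovery}
Let $t\ge 1$ and let $p>2n$ be a prime. Each of the following matrices $\Phi$ maps distinct $t$-sparse vectors to distinct images.
\begin{enumerate}
\item[(a)] The $2t\times n$ Vandermonde matrix over $\bF_p$. A $t$-sparse $x$ can be computed from $\Phi x$ in polynomial time.
\item[(b)] A certain matrix over $\bF_3$ with $m=O(t\log(2+n/t))$ rows. It can be constructed, and a $t$-sparse $x$ can be computed from $\Phi x$, within $O(nm)$ bits.
\end{enumerate}
\end{proposition}

Part (a) is Reed--Solomon syndrome decoding, as used in~\cite{AKM23,FH26}. Part (b) is the Gilbert--Varshamov bound. If $2t\ge n$, take the identity. Otherwise, choose each column outside the span of every $2t-1$ earlier columns. This excludes at most $\binom n{2t}3^{2t}\le(3en/2t)^{2t}$ vectors, so the stated number of rows suffices. Any $2t$ columns are then independent, and we decode by exhaustive search.

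\subsection{Concentration}

\begin{proposition}[Chernoff bounds, e.g.\ \cite{Doe20}]\label{prop:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $a\le\Exp[X]\le b$. For $0<\epsilon<1$ and $\epsilon'>0$,
\[
\Pr[X<(1-\epsilon)a]\le e^{-\epsilon^2a/2},\qquad
\Pr[X>(1+\epsilon')b]\le e^{-\epsilon'^2b/(2+\epsilon')}.
\]
\end{proposition}

We also need the negative association of balls in bins.

\begin{proposition}[\cite{DR98}]\label{prop:na}
Let $\chi(1),\dots,\chi(n)$ be independent random variables with values in a finite set $\mathcal C$. For each $c\in\mathcal C$, let $Z_c\in\{0,1\}$ be a non-decreasing function of the set $\{u:\chi(u)=c\}$. Then the $Z_c$ are negatively associated, and the bounds of Proposition~\ref{prop:chernoff} hold for $\sum_cZ_c$.
\end{proposition}

\section{The Streaming Algorithm}\label{sec:stream}

We maintain two independent sketches, one for sampling colors (Section~\ref{sec:palette}) and one for recovering the kernel (Section~\ref{sec:kernel}). Every counter in them is an element of an abelian group. Inserting an edge applies a fixed group element to the counter, and deleting the edge applies its inverse. The counters therefore depend only on the final graph, and we may delete further known edges after the pass.

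\paragraph{Parameters.}
We set
\[
\lambda=\lceil(c_0+4)\ln n\rceil,\qquad K=10^8(k+\lambda),
\]
and fix a prime $p$ with $e^\lambda\le p\le 2e^\lambda$. Thus $p>4n$ and $\log p=O(\log n)$. We have not optimized constants.

\subsection{Palette Sampling}\label{sec:palette}

\begin{Algorithm}[Palette sketch]\label{alg:palette}
Let $J=\lceil\log n\rceil$. All random choices are independent.
\begin{enumerate}
\item Each vertex $v$ picks $\tau_v$ uniformly in $\{1/n,2/n,\dots,1\}$. Put $r_v=\lceil10^5\lambda/\tau_v\rceil$ and $m_v=16(r_v+1)$. Let $\bar m=\Exp[m_v]$ and $s=\lceil 6\lambda\bar m\rceil$.
\item Each $v$ picks uniform strings $\sigma_{v,1},\dots,\sigma_{v,m_v}\in\{0,1\}^J$.
\item For $i\in[m_v]$ and $0\le j\le J$, let $Q(v,i,j)$ be the set of neighbors of $v$ that hold a string agreeing with $\sigma_{v,i}$ in the first $j$ bits. Maintain the image of $\one_{Q(v,i,j)}$ under the matrix of Proposition~\ref{prop:recovery}(a) with $t=s$.
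\end{enumerate}
\end{Algorithm}

Since $\Exp[1/\tau_v]=\sum_{i\le n}1/i\le\lambda$, we have $\bar m=O(\lambda^2)$ and $s=O(\lambda^3)$. The variables $1/(n\tau_v)$ lie in $[0,1]$, so Proposition~\ref{prop:chernoff} gives $\sum_v1/\tau_v\le 3n\lambda$ except with probability $e^{-\lambda}$. We abort if this inequality fails. This adds $e^{-\lambda}$ to the error, and the analysis below ignores the abort. If we do not abort, then $\sum_vm_v=O(n\lambda^2)$, and the sketch takes $O(n\lambda^2\cdot J\cdot s\log p)=O(n\log^7n)$ bits.

\begin{lemma}\label{lem:sample}
Let $H$ be a graph on a subset of $V$, with lists $L(v)\subseteq[n^{O(1)}]$ such that
\[
\max\{\lambda,\tfrac23\deg_H(v)\}\le|L(v)|\le n .
\]
Suppose $H$ and $L$ are independent of the choices of Algorithm~\ref{alg:palette}. There are independent uniform colors $c_i(v)\in L(v)$, for $v\in V(H)$ and $i\ge0$, jointly independent of the $\tau_v$, with the following property. From the palette sketch of $H$ and access to $L$, with probability $1-O(n^2\lambda e^{-\lambda})$ we compute
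\begin{enumerate}
\item the \emph{samples} $c_0(v),\dots,c_{r_v}(v)$ of every vertex $v$, and
\item a set of edges of $H$ that includes every edge whose endpoints have a sample in common.
\end{enumerate}
This takes polynomial time and $O(n\log^7n)$ bits.
\end{lemma}

\begin{proof}
Write $\ell(v)=|L(v)|$ and $j(v)=\lfloor\log(\ell(v)/\lambda)\rfloor$. Then $0\le j(v)\le J$ and
\[
\lambda\le\ell(v)2^{-j(v)}<2\lambda .
\]
Draw an $8\lambda$-wise independent hash function $h$ from colors to $\{0,1\}^J$, which takes $O(\lambda^2)$ bits. Split $L(v)$ into $2^{j(v)}$ \emph{buckets} according to the first $j(v)$ bits of the hash. A given bucket has $8\lambda$ or more colors with probability at most
\[
\binom{\ell(v)}{8\lambda}2^{-8\lambda j(v)}\le(e/4)^{8\lambda}\le e^{-3\lambda}.
\]
There are at most $n^2$ buckets in all. If one of them is this large, we fail, and we define the $c_i(v)$ by fresh random choices. Now fix an $h$ for which all buckets are smaller.

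In its $i$-th \emph{attempt}, $v$ looks at the bucket indexed by the first $j(v)$ bits of $\sigma_{v,i}$ and draws a fresh uniform $a\in[8\lambda]$. The attempt returns the $a$-th smallest color of the bucket if there is one, and returns nothing otherwise. Each color of $L(v)$ is returned with probability exactly $2^{-j(v)}/(8\lambda)$, so an attempt returns a color with probability at least $1/8$.

For the analysis, continue the attempts forever with fresh strings, and let $c_0(v),c_1(v),\dots$ be the colors returned. They are uniform, mutually independent, and independent of the $\tau$'s. Given $\tau_v$, the first $m_v$ attempts return at least $2(r_v+1)$ colors in expectation. They return fewer than $r_v+1$ with probability at most $e^{-(r_v+1)/4}\le e^{-\lambda}$. This proves (1).

For (2), we decode $Q(v,i,j(v))$ for all $v\in V(H)$ and $i\in[m_v]$. Condition on $\tau_v$ and $\sigma_{v,i}$. The neighbors of $v$ belong to this set independently, each with probability at most $\bar m2^{-j(v)}$. Its expected size is thus at most $\frac32\ell(v)2^{-j(v)}\bar m\le3\lambda\bar m$, and its size exceeds $s$ with probability at most $e^{-\lambda\bar m}\le e^{-\lambda}$. There are $O(n^2\lambda)$ pairs $(v,i)$, so all these sets are decoded correctly with the stated probability.

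Suppose that adjacent vertices $u$ and $v$ both sampled $c$, and that $j(v)\le j(u)$. Then $h(c)$ agrees with some $\sigma_{v,i}$ in the first $j(v)$ bits, and with some $\sigma_{u,i'}$ in the first $j(u)\ge j(v)$ bits. Hence $u\in Q(v,i,j(v))$, and the edge $uv$ is recovered.
\end{proof}

\subsection{Structural Decomposition}

\begin{definition}
Let $U\subseteq V$. Vertices $u,v\in U$ are \emph{twins in $U$} if $|N_U[u]\sd N_U[v]|\le K$. Let $T_U(v)$ be the set of twins of $v$ in $U$, including $v$. We call $v$ \emph{thin in $U$} if $d_U(v)<K$, and \emph{crowded in $U$} if $d_U(v)\ge K$ and $|T_U(v)|\ge d_U(v)/2$.
\end{definition}

\begin{Algorithm}[Peeling]\label{alg:peel}
Start with $U=V$. While some vertex is thin or crowded in $U$, perform the following \emph{round}.
\begin{enumerate}
\item Let $v$ be the smallest such vertex.
\item Let $T=\{v\}$ if $v$ is thin, and $T=T_U(v)$ if $v$ is crowded.
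\item Replace $U$ by $U-T$.
\end{enumerate}
Let $W$ be the final set $U$, and let $R=V-W$. We call $G[R]$ the \emph{kernel} and $G[W]$ the \emph{remainder}.
\end{Algorithm}

There are at most $n$ rounds, and they are determined by $G$ and $K$. The stopping condition gives the only property of the remainder that we use.

\begin{fact}\label{fact:remainder}
Every $v\in W$ has $d_W(v)\ge K$, and more than $d_W(v)/2$ of its neighbors $u\in W$ satisfy $|N_W[u]\sd N_W[v]|>K$.
\end{fact}

\subsection{Recovering the Kernel}\label{sec:kernel}
For $X\subseteq V$, let $P_X(z)=\prod_{w\in X}(z-w)\in\bF_p[z]$. The \emph{private points} of a vertex $v$ are $v+n$, $v+2n$ and $v+3n$. Since $p>4n$, the $3n$ private points are distinct in $\bF_p$, and none of them is a root of any $P_X$.

\begin{Algorithm}[Twin sketch]\label{alg:twin}
Let $\Phi$ be the matrix of Proposition~\ref{prop:recovery}(b) with $t=K$, and let $\psi\in\bF_p^n$ be uniformly random. For each vertex $v$, with $X=N[v]$, maintain
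\begin{enumerate}
\item the size $|X|$,
\item the image $\Phi\one_X$,
\item the fingerprint $\langle\psi,\one_X\rangle$, and
\item the values of $P_X$ at the three private points of $v$.
\end{enumerate}
\end{Algorithm}

The values in (4) are updated by multiplying or dividing by $z-w$.

\begin{lemma}\label{lem:kernel}
With probability at least $1-n^3e^{-\lambda}$, we can compute from the twin sketch the set $W$, the degrees $d_W(v)$, and a data structure that decides in polynomial time whether $uw\in E$ for any $u\in R$ and $w\in V$. The total space is $O(nK\log(2+n/K))$ bits.
\end{lemma}

\begin{proof}
We simulate Algorithm~\ref{alg:peel}. The invariant is that, at the start of each round, the counters of every $v\in U$ are those of the set $X=N_U[v]$. In particular, we know all degrees $d_U(v)$.

\emph{Finding twins.} For $u,v\in U$, let $x=\one_{N_U[v]}-\one_{N_U[u]}$. We know $\Phi x$ and $\langle\psi,x\rangle$. We look for a $K$-sparse $y$ with $\Phi y=\Phi x$, of which there is at most one. We declare $u$ and $v$ twins if $y$ exists and $\langle\psi,y\rangle=\langle\psi,x\rangle$. If they are twins, then $y=x$ and the test accepts. If they are not, then either $y$ does not exist, or $y\ne x$ and the test accepts with probability $1/p$. Here we use that the sets $U$ of Algorithm~\ref{alg:peel}, and hence $x$ and $y$, do not depend on $\psi$. By a union bound over its rounds and all pairs, no test errs, except with probability $n^3/p$. We then identify the correct $v$ and $T$ in every round.

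\emph{Finding neighborhoods.} If $v$ is thin, then $\one_{N_U[v]}$ is $K$-sparse and we decode it. Suppose $v$ is crowded, and let $d=d_U(v)$. For each $u\in T$ we know $x=\one_{N_U[v]}-\one_{N_U[u]}$. So at each private point $z$ of $u$ we can compute
\[
P_{N_U[v]}(z)=P_{N_U[u]}(z)\prod_{w\in V}(z-w)^{x_w}.
\]
This gives the values of a polynomial of degree $d+1$ at $3|T|\ge 3d/2\ge d+2$ distinct points. We interpolate it and read off $N_U[v]$ as its set of roots. The known differences then give $N_U[u]$ for all $u\in T$. In both cases, we restore the invariant by removing each $u\in T$ from the counters of its neighbors in $U-T$.

\emph{Storing the result.} Put $B=\emptyset$ if $v$ is thin and $B=N_U[v]$ if $v$ is crowded. We store $B$ once for the round. For each $u\in T$, we store the number of the round and the set $D_u=N_U[u]\sd B$. Since $|B|\le 3|T|$, the sets $B$ take $O(n\log n)$ bits over all rounds. Each $D_u$ has at most $K$ elements, and encoding its gaps takes $O(K\log(2+n/K))$ bits. Now let $u\ne w$, where $u\in R$ and $w$ was not removed in an earlier round than $u$. Then $uw\in E$ if and only if $w\in B\sd D_u$, with $B$ taken from the round of $u$. Up to symmetry, this covers every pair that meets $R$.

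The counters and $\Phi$ fit in the stated space. So do $\psi$ and the interpolation, which take $O(n\log n)=O(nK)$ bits.
\end{proof}

\subsection{Summary of the Stored Information}
The twin sketch takes
\[
O(nK\log(2+n/K))=O(nk\log(2n/k)+n\log^2n)
\]
bits and gives access to all edges incident to $R$. Deleting these edges from the palette sketch of $G$ produces the palette sketch of $G[W]$, which takes $O(n\log^7n)$ bits. Neither sketch depends on $\Delta$, on $q$, or on the lists.

\section{The Coloring Algorithm}\label{sec:color}

Let lists with $|L(v)|\ge\deg(v)-k$ be given.

\paragraph{Detailed Overview.}
\begin{itemize}
\item \textbf{Step 1: Coloring the Kernel.} We color $G[R]$ offline. This is the only step that can find the instance infeasible.
\item \textbf{Step 2: Slack Generation.} A random tenth of the vertices of $W$ try their first sample.
\item \textbf{Step 3: Greedy Completion.} The vertices of $W$ that are still uncolored take their first available sample, in a randomly perturbed order of decreasing degree.
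\end{itemize}

\subsection{Step 1: Coloring the Kernel}
We compute an $L$-coloring $\col_R$ of $G[R]$ by exhaustive search, using $O(n\log n)$ extra bits. If there is none, then $G$ is not $L$-colorable and we report this. Otherwise, every $v\in W$ satisfies
\[
|L(v)-\col_R(N(v)\cap R)|\ge\deg(v)-k-|N(v)\cap R|=d_W(v)-k .
\]
We keep the smallest $d_W(v)-k$ of these colors as the \emph{reduced list} of $v$. Reduced lists are not stored, but recomputed when needed by Lemma~\ref{lem:kernel}. Any coloring of $H=G[W]$ from the reduced lists completes $\col_R$ to an $L$-coloring of $G$.

\emph{In Steps 2 and 3, $N(v)$, $N[v]$ and $d(v)$ refer to $H$, and $L(v)$ is the reduced list.} Its size is $\ell(v)=d(v)-k$. Since $d(v)\ge K$,
\begin{equation}\label{eq:lists}
0.99\,d(v)\le\ell(v)\le d(v),
\end{equation}
and Lemma~\ref{lem:sample} applies. We analyze Steps 2 and 3 with the independent uniform colors $c_i(v)$ of that lemma.

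For a partial $L$-coloring $\col$ of $H$, define the \emph{savings} of $v$ by
\[
\sav_\col(v)=|N(v)\cap\dom\col|-|\col(N(v))\cap L(v)| .
\]
Savings are non-negative and never decrease when $\col$ is extended. The number of colors available to $v$ is
\begin{equation}\label{eq:avail}
|L(v)-\col(N(v))|=|N(v)-\dom\col|+\sav_\col(v)-k .
\end{equation}

\subsection{Step 2: Slack Generation}

\begin{Algorithm}[Slack generation]\label{alg:slack}\mbox{}
\begin{enumerate}
\item Each $v\in W$ is \emph{active} independently with probability $1/10$.
\item Set $\chi(v)=c_0(v)$ if $v$ is active, and $\chi(v)=\bot$ otherwise.
\item An active $v$ is colored $\chi(v)$, unless it has a neighbor $u$ with $d(u)\ge d(v)$ and $\chi(u)=\chi(v)$.
\end{enumerate}
\end{Algorithm}

Call the resulting partial coloring $\col_0$. It is proper, because of two adjacent vertices that try the same color, one of smallest degree stays uncolored.

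Fix $v\in W$ and write $d=d(v)$. Split its neighborhood into
\[
S=\{u\in N(v):d(u)<0.9d\}\qquad\text{and}\qquad M=N(v)-S .
\]
By \eqref{eq:lists}, each $u\in M$ has $\ell(u)\ge0.89d$. For $u\in M$, let $\theta(u)=|L(u)-L(v)|/\ell(u)$. Define
\[
\mu(v)=\frac1{10}\sum_{u\in M}\theta(u)+\frac1{100}\sum_{\{u,w\}}\frac{|L(u)\cap L(w)\cap L(v)|}{\ell(u)\ell(w)},
\]
where the second sum is over unordered pairs of distinct non-adjacent vertices of $M$. We first show that $v$ saves $\Omega(\mu(v))$ colors.

\begin{lemma}\label{lem:savings}
$\Pr[\sav_{\col_0}(v)<\mu(v)/2]\le2e^{-\mu(v)/300}$.
\end{lemma}

\begin{proof}
A \emph{witness} for a color $c$ is a subset of $M$ of one of two kinds:
\begin{itemize}
\item a single vertex $u$ with $c\in L(u)-L(v)$, or
\item two non-adjacent vertices $u,w$ with $c\in L(u)\cap L(w)\cap L(v)$.
\end{itemize}
A witness is \emph{tried} if all its vertices have $\chi=c$. It is \emph{spoiled} if it is tried and one of its vertices $u$ has a neighbor $u'$ with $d(u')\ge d(u)$ and $\chi(u')=c$. Let $\mu_c$ be the expected number of tried witnesses for $c$, so that $\sum_c\mu_c=\mu:=\mu(v)$.

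Let $X_c$ indicate that some witness for $c$ is tried, and $Y_c$ that some witness for $c$ is spoiled. If $X_c=1$ and $Y_c=0$, then all vertices of some witness keep the color $c$, and this color contributes at least one to the savings of $v$. Hence
\[
\sav_{\col_0}(v)\ge\sum_cX_c-\sum_cY_c .
\]

We have $\sum_{u\in M}\Pr[\chi(u)=c]\le d/(10\cdot0.89d)\le0.12$. So, given that a particular witness is tried, with probability at least $0.88$ it equals $\{u\in M:\chi(u)=c\}$. These events are disjoint for different witnesses, and therefore $\Exp[X_c]\ge0.88\mu_c$.

Next, for every vertex $u$, by \eqref{eq:lists},
\[
\sum_{u'\in N(u):\,d(u')\ge d(u)}\Pr[\chi(u')=c]\le\frac{d(u)}{10\cdot0.99\,d(u)}\le0.105 .
\]
A witness has at most two vertices, and their neighbors lie outside it. So a tried witness is spoiled with conditional probability at most $0.21$, and $\Exp[Y_c]\le0.21\mu_c$.

Both $X_c$ and $Y_c$ are non-decreasing functions of $\{u:\chi(u)=c\}$. Proposition~\ref{prop:na}, with $\epsilon=1/11$ and $\epsilon'=3/7$, gives
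\[
\Pr\Big[\sum_cX_c<0.8\mu\Big]\le e^{-\mu/300}
\qquad\text{and}\qquad
\Pr\Big[\sum_cY_c>0.3\mu\Big]\le e^{-\mu/300}.\qedhere
\]
\end{proof}

Neighbors of larger degree contribute to $\mu(v)$ because their lists are longer. Indeed, if $u\in N(v)$ has $d(u)\ge d+t$ for some $t>0$, then $u\in M$ and
\begin{equation}\label{eq:high}
\theta(u)\ge\frac{\ell(u)-\ell(v)}{\ell(u)}\ge\frac{d(u)-d}{d(u)}\ge\frac t{d+t}.
\end{equation}
The next lemma is where the scarcity of twins is used.

\begin{lemma}\label{lem:dichotomy}
We have $|S|\ge K/16$ or $\mu(v)\ge K/40000$.
\end{lemma}

\begin{proof}
Assume $|S|<K/16$, and recall that $K\le d$. Let $M'=\{u\in M:\theta(u)\le1/4\}$.

\underline{Case 1:} At least $d/4$ neighbors $u$ have $d(u)\ge d+K/4$. By \eqref{eq:high},
\[
\mu(v)\ge\frac1{10}\cdot\frac d4\cdot\frac{K/4}{5d/4}=\frac K{200}.
\]

\underline{Case 2:} $|M-M'|\ge K/16$. Then $\mu(v)\ge\frac1{10}\cdot\frac K{16}\cdot\frac14=K/640$.

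\underline{Case 3:} Neither of the above holds. By Fact~\ref{fact:remainder}, more than $d/4$ neighbors $u$ satisfy both $|N[u]\sd N[v]|>K$ and $d(u)<d+K/4$. For each of them,
\[
|N[v]-N[u]|=\tfrac12\big(|N[u]\sd N[v]|+d-d(u)\big)>3K/8 .
\]
The set $N[v]-N[u]$ consists of neighbors of $v$ that are distinct from $u$ and not adjacent to it. Moreover $|N(v)-M'|<K/8\le d/8$. So at least $d/8$ vertices of $M'$ each have at least $K/4$ non-neighbors in $M'$, and $M'$ contains at least $dK/64$ non-adjacent pairs.

Every $u\in M'$ has
\[
|L(u)\cap L(v)|\ge\tfrac34\ell(u)\ge\tfrac34\cdot0.89d\ge\tfrac23d .
\]
The first of these inequalities also gives $\ell(u)\le\frac43\ell(v)\le\frac43d$. Since $|L(v)|\le d$, any $u,w\in M'$ have $|L(u)\cap L(w)\cap L(v)|\ge d/3$. Therefore
\[
\mu(v)\ge\frac1{100}\cdot\frac{dK}{64}\cdot\frac{d/3}{(4d/3)^2}=\frac{3K}{102400}\ge\frac K{40000}.\qedhere
\]
\end{proof}

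\subsection{Step 3: Greedy Completion}

\begin{Algorithm}[Greedy completion]\label{alg:greedy}
Let $\key(v)=d(v)(1+\tau_v/10)$. Starting from $\col_0$, visit the uncolored vertices by decreasing key, breaking ties by index. Give $v$ the first of $c_1(v),\dots,c_{r_v}(v)$ that no neighbor has. If there is no such color, leave $v$ uncolored.
\end{Algorithm}

Since $v$ has about $10^5\lambda/\tau_v$ samples, we need a $10^{-5}\tau_v$ fraction of its list to be available at its turn. Let $I(v)$ be the number of inactive neighbors $u$ of $v$ with $\key(u)<\key(v)$. All of them are uncolored when $v$ is visited.

\begin{lemma}\label{lem:slack}
For each $v\in W$, with probability at least $1-2e^{-\lambda}$,
\[
I(v)+\sav_{\col_0}(v)\ge\max\{K,\tau_vd(v)\}/80000 .
\]
\end{lemma}

\begin{proof}
Condition on $\tau_v=\tau$, which does not affect Step 2. Write $d=d(v)$ and $Z=\max\{K,\tau d\}/40000$. Now $I(v)$ is a sum of independent indicators, one for each neighbor. Let $\nu$ be its expectation. We claim that
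\begin{equation}\label{eq:max}
\max\{\mu(v),\nu\}\ge Z .
\end{equation}

Every $u\in S$ has $\key(u)<0.99d<\key(v)$, so $\nu\ge0.9|S|$. If $\tau d\le K$, then \eqref{eq:max} follows from Lemma~\ref{lem:dichotomy}. So assume $\tau d>K$, which implies $\tau n\ge2$. If at least $d/2$ neighbors $u$ have $d(u)\ge d(1+\tau/30)$, then \eqref{eq:high} gives
\[
\mu(v)\ge\frac1{10}\cdot\frac d2\cdot\frac\tau{31}\ge Z .
\]
Otherwise, at least $d/2$ neighbors $u$ have $d(u)<d(1+\tau/30)$. If such a neighbor has $\tau_u\le\tau/2$, then
\[
\key(u)<d(1+\tau/30)(1+\tau/20)<d(1+\tau/10)=\key(v).
\]
We have $\Pr[\tau_u\le\tau/2]=\lfloor\tau n/2\rfloor/n\ge\tau/3$. Hence $\nu\ge0.9\cdot\frac d2\cdot\frac\tau3\ge Z$, and \eqref{eq:max} is proved.

Note that $Z\ge K/40000\ge2500\lambda$. If $\mu(v)\ge Z$, then $\sav_{\col_0}(v)\ge Z/2$ except with probability $2e^{-Z/300}$, by Lemma~\ref{lem:savings}. If $\nu\ge Z$, then $I(v)\ge Z/2$ except with probability $e^{-Z/8}$, by Proposition~\ref{prop:chernoff}.
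\end{proof}

\begin{lemma}\label{lem:complete}
With probability at least $1-3ne^{-\lambda}$, Steps 2 and 3 color every vertex of $H$.
\end{lemma}

\begin{proof}
Suppose $v$ is visited in Step 3 and satisfies the inequality of Lemma~\ref{lem:slack}. By \eqref{eq:avail}, the monotonicity of savings and $k\le10^{-8}K$, the number of colors available to $v$ at its turn is at least
\[
\max\{K,\tau_vd(v)\}/80000-k\ge10^{-5}\tau_v\,\ell(v).
\]
Condition on the $\tau$'s, on Step 2, and on the samples of the vertices visited before $v$. This determines the available colors and whether the inequality of Lemma~\ref{lem:slack} holds, while $c_1(v),\dots,c_{r_v}(v)$ remain independent and uniform. The probability that none of them is available is at most $(1-10^{-5}\tau_v)^{r_v}\le e^{-\lambda}$. So $v$ stays uncolored with probability at most $3e^{-\lambda}$, and we take a union bound.
\end{proof}

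The success probability is positive, whichever coloring $\col_R$ was chosen in Step 1. This gives a statement that involves no randomness.

\begin{corollary}\label{cor:extend}
If $|L(v)|\ge\deg(v)-k$ for all $v\in V$, then every $L$-coloring of the kernel $G[R]$ extends to an $L$-coloring of $G$.
\end{corollary}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:list}]
Theorem~\ref{thm:main} is the case $L(v)=[q]$ of Theorem~\ref{thm:list}, as we may assume $q\le n$. By Corollary~\ref{cor:extend}, $G$ is $L$-colorable if and only if its kernel is. The decision problem is thus solved by Lemma~\ref{lem:kernel} and Step 1, using only the twin sketch.

To find a coloring, we run all three steps. The remainder $H$ and the reduced lists are determined by $G$, $K$ and the original lists, so they are independent of the palette sketch. Lemma~\ref{lem:kernel} gives us the degrees in $H$ and the palette sketch of $H$. Lemma~\ref{lem:sample} then gives us the samples. Steps 2 and 3 only ever ask whether two vertices with a common sample are adjacent, and Lemma~\ref{lem:sample} provides all such edges. So we can execute both steps exactly, and Lemma~\ref{lem:complete} shows that they color $H$.

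The total failure probability is $O(n^3e^{-\lambda})$, which is at most $n^{-c_0}$ for large $n$. The space is that of the two sketches, up to a constant factor.
\end{proof}

\begin{remark}\label{rem:time}
Use Proposition~\ref{prop:recovery}(a) instead of (b) in Algorithm~\ref{alg:twin}. Then everything except the offline coloring of $G[R]$ takes polynomial time. The term $nk\log(2n/k)$ becomes $nk\log n$, which is of the same order for $k\le n^{0.99}$. By Corollary~\ref{cor:extend}, any offline algorithm can replace the exhaustive search in Step 1.
\end{remark}

\section{Lower Bound for \texorpdfstring{$(\Delta-k)$}{(Delta-k)}-Coloring}\label{sec:lower}

We use the gadget of~\cite{FH26}, in which a clique forces one of two given pairs of vertices to be monochromatic. There, the two pairs encode a bit and its negation. Here, they are two candidates for an edge of a sparse random graph, and the coloring shows which of the two is missing. If the error is small, Bob can afford enough such comparisons to locate an edge among $t$ candidates, which is worth $\log t$ bits. The idea of trading small error for a large alphabet is familiar from~\cite{JW13}.

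\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. Put $n'=\lfloor n/8\rfloor$ and
\[
t=\max\big\{32,\ \lfloor\min\{n'/k,\,1/(8\delta)\}\rfloor\big\},\qquad
g=\lfloor n'/t\rfloor,\qquad \kappa=\min\{k,g\}.
\]
Then $gt\ge n'/2$ and $\log t=\Omega(\log\min\{n/k,1/\delta\})$. Also $\kappa=\Omega(k)$: either $t\le n'/k$ and $g\ge k$, or $t=32$ and $g=\Omega(n)$. It therefore suffices to prove a lower bound of $\Omega(g\kappa t\log t)$.

Take disjoint vertex sets $A,B,A',B'$ of size $gt$ and $C$ of size $q-3$. They fit because $n\ge2\Delta$, and all other vertices remain isolated. Split $A$ into groups $A_1,\dots,A_g$ and $B$ into groups $B_1,\dots,B_g$, each of size $t$. Call $(i,j)$ \emph{linked} if $j-i\in\{0,\dots,\kappa-1\}$ modulo $g$. Alice's graph $F$ has an independent uniform perfect matching between $A_i$ and $B_j$ for each linked pair. It is $\kappa$-regular and has entropy $g\kappa\log(t!)$. She feeds the algorithm $F$ and a copy of $F$ on $A'\cup B'$, in which $u'$ denotes the copy of $u$. Then she sends the memory to Bob.

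Fix a linked pair $(i,j)$ and $a\in A_i$. Let $b^*$ be the unique neighbor of $a$ in $B_j$. For $b_1,b_2\in B_j$, Bob can complete the stream to a graph $G(b_1,b_2)$ as follows. He makes $C$ a clique, joins $C$ to $a,b_1,a',b_2'$, and adds the four edges between $\{a,b_1\}$ and $\{a',b_2'\}$. These four vertices have degree $\kappa+q-1\le\Delta$, and the vertices of $C$ have degree $q$. So the maximum degree is at most $\Delta$.

If $b_1\ne b^*$, then $G(b_1,b_2)$ is $q$-colorable. Give color $1$ to $a$ and $b_1$, color $2$ to the rest of $A\cup A'$, color $3$ to the rest of $B\cup B'$, and the other $q-3$ colors to $C$. By symmetry, it is also $q$-colorable if $b_2\ne b^*$. Conversely, a $q$-coloring leaves only three colors for $a,b_1,a',b_2'$. So it makes $\{a,b_1\}$ or $\{a',b_2'\}$ monochromatic.

For $b_1\ne b_2$, let $\beta(b_1,b_2)=1$ if the output on $G(b_1,b_2)$ gives $a$ and $b_1$ different colors, and let $\beta(b_1,b_2)=0$ otherwise. When the outputs are proper colorings, the previous paragraph gives
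\begin{equation}\label{eq:compare}
\beta(b^*,b)=1\quad\text{and}\quad\beta(b,b^*)=0\qquad\text{for all }b\in B_j-\{b^*\}.
\end{equation}
We may assume that each of these $2(t-1)$ equalities fails with probability at most $1/(8t)$. Indeed, if $\delta>1/(8t)$, then $t=32$, and we take the majority over $O(1)$ independent copies of the algorithm. So \eqref{eq:compare} holds with probability at least $3/4$. In that case $b^*$ is the only $b_1$ with $\beta(b_1,b_2)=1$ for all $b_2\ne b_1$. Bob runs all these continuations from the same message, and so finds $b^*$ with probability at least $3/4$.

The same conclusion holds for a decision algorithm. The graph $G(b,b)$ is $q$-colorable exactly when $b\ne b^*$, so Bob finds $b^*$ from $t$ continuations.

By Fano's inequality, given the message and the random bits, $b^*$ has entropy at most $1+\frac14\log t$. The $g\kappa t$ vertices $b^*$, one for each choice of $a$ and $j$, determine $F$. The random bits are independent of $F$. Hence the length of the message is at least
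\[
g\kappa\log(t!)-g\kappa t\big(1+\tfrac14\log t\big)
\ge g\kappa t\big(\tfrac34\log t-1-\log e\big)
\ge\tfrac14g\kappa t\log t,
\]
where we used $t!\ge(t/e)^t$ and $t\ge32$. The message consists of $O(1)$ memory states, which proves the theorem.
\end{proof}

\end{document}
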